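\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\FF}{\mathsf F}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Second-order limit theorems for intrinsic Fr\'echet means in compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the distribution of the sample Fr\'echet mean on a compact Riemannian manifold to second order, allowing positive density on the cut locus of the population mean. Suppose that this mean is unique and non-degenerate, and that the population law is non-singular with a Lipschitz density near the cut locus. After an explicit change of coordinates, the sample Fr\'echet mean then has the law of a Euclidean sample mean, up to $n^{-1}(\log n)^A$ in total variation. This gives an Edgeworth expansion, and a central limit theorem in total variation at the optimal rate $n^{-1/2}$. For $\alpha$-H\"older densities the optimal rate is $n^{-\alpha/2}$. These results follow from a pointwise saddlepoint approximation with relative error. Nothing is assumed about the structure of the cut locus.
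\end{abstract}

\section{Introduction}

A Fr\'echet mean of a sample in a Riemannian manifold is a point which minimises the sum of the squared distances to the observations. The squared distance fails to be smooth on the cut locus, so the usual Taylor expansions for $M$-estimators are not available. This paper concerns the accuracy of the central limit theorem (CLT) in this situation, and the term which comes after the Gaussian one.

The CLTs of Bhattacharya and Patrangenaru \cite{BP} and Bhattacharya and Lin \cite{BL} require little or no mass near the cut locus of the population mean. Hotz and Huckemann \cite{HH} showed that on the circle such mass changes the limit. Hotz, Le and Wood \cite{HLW} proved a CLT on general compact manifolds, with a cut locus term in the covariance, assuming a continuous density near the cut locus and two geometric conditions. Pal \cite{Pal} shortened the probabilistic part of their proof and treated local means. Banerjee, Banerjee and Das \cite{BBD} verified the two conditions on Grassmannians, and Qiu, Yao and Yu \cite{QYY} showed that they always hold. These theorems give convergence in distribution, without a rate.

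For smooth criteria much more is known. Saddlepoint approximations, introduced by Daniels \cite{Dan}, were developed for $M$-estimators by Field \cite{Fi}, Skovgaard \cite{Sk}, Jensen and Wood \cite{JW} and Almudevar, Field and Robinson \cite{AFR}. Pennec \cite{Pe} expanded the moments of the Fr\'echet mean of a concentrated population. The density approximations rely on a nearby critical point of the criterion being its minimiser with overwhelming probability. When the cut locus has co-dimension one and carries positive density, this cannot be expected: the sample Fr\'echet function has concave creases at spacings of order $1/n$, and these can separate several local minima.

Our aims are (i) to prove a saddlepoint approximation in spite of this, and (ii) to deduce an Edgeworth expansion and the optimal rate in the CLT of \cite{HLW}. The main step is to show that the random pattern of creases is nearly translation invariant, even near conjugate points. We can then compare the minimiser of the sample function with that of a mollified version.

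Several ingredients are borrowed. The exact density formula and its exponential tilting follow \cite{Sk,JW,AFR}. The metric defined by the covariance of the gradient comes from the theory of random fields; see Adler and Taylor \cite{AT}. Lemma \ref{stein} uses the Stein--Tikhomirov idea \cite{Ti}. Lipschitz continuity of cut times is due to Itoh and Tanaka \cite{IT} and Li and Nirenberg \cite{LN}, and Castelpietra and Rifford \cite{CR} approached it through semiconcavity; we prove the version that we need.

Section 2 states the results and Section 3 contains the geometry. Theorems 1 and 2 are proved in Sections 4 and 5.

\section{Main Results}

\subsection{Limit theorems}

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $m$, with distance $\rho$. Write $\C_x$ for the cut locus of $x$. Let $\xi,\xi_1,\xi_2,\dots$ be independent with law $\mu$, and put
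\[
f(x,y)=\tfrac12\rho(x,y)^2,\qquad F(x)=\E f(x,\xi).
\]
Let $\hat\xi_n$ be any measurable minimiser of $\sum_{i\le n}f(\cdot,\xi_i)$. We assume the following.
\begin{itemize}
\item[(A1)] $F$ has a unique minimiser $x_0$.
\item[(A2)] On a neighbourhood of $\C_{x_0}$, $\mu$ has a density $\psi$ which is H\"older continuous with exponent $\alpha\in(0,1]$.
\item[(A3)] $\mu$ is not singular with respect to the volume measure.
\item[(A4)] The Hessian $\Psi$ of $F$ at $x_0$ is positive definite.
\end{itemize}
We use normal coordinates at $x_0$, so a point $x$ near $x_0$ is identified with $\exp_{x_0}^{-1}(x)\in\mathbb R^m$. The symbol $\nabla$ denotes coordinate derivatives. Coordinate functions of $\hat\xi_n$ may be defined arbitrarily outside the chart. For $y\notin\C_x$ put $v_x(y)=\nabla_xf(x,y)$.

The following auxiliary fact is a H\"older counterpart of the differentiability result in \cite{QYY}. It is proved in Appendix A.

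\begin{proposition}\label{reg}
Assume (A2). On a fixed ball about $0$, the function $x\mapsto\E g(v_x(\xi))$ is $C^{1,\alpha}$ for every smooth $g$. Its norm is at most a constant times the $C^3$ norm of $g$ on a fixed bounded set.
\end{proposition}

Since $\nabla F(x)=\E v_x(\xi)$, the function $F$ is $C^{2,\alpha}$ near $0$. The matrix $V(x)=\Cov v_x(\xi)$ is $C^{1,\alpha}$, and it is positive definite by (A3). Regard it as a Riemannian metric, with Christoffel symbols
\[
\Gamma_{ij}^k=\tfrac12\sum_l(V^{-1})_{kl}(\partial_iV_{jl}+\partial_jV_{il}-\partial_lV_{ij}).
\]
Define the Hessian $\mathcal H$ of $F$ in this metric, and a change of coordinates $\T$, by
\[
\mathcal H_{ij}=\partial_{ij}F-\sum_k\Gamma_{ij}^k\partial_kF,\qquad
\T_j(x)=\partial_jF(x)-\sum_{i,k}\Gamma_{ij}^k(0)\,x_i\,\partial_kF(x).
\]
Let $\LL(x,\lambda)=\log\E e^{\lambda\cdot v_x(\xi)}$. For small $x$, the equation $\nabla_\lambda\LL=0$ has the unique solution
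\begin{equation}\label{lambda}
\lambda_x=-V(x)^{-1}\nabla F(x)+O(|x|^2).
\end{equation}
The saddlepoint density is
\[
s_n(x)=\Big(\frac n{2\pi}\Big)^{m/2}\frac{\det\mathcal H(x)}{\sqrt{\det\nabla_\lambda^2\LL(x,\lambda_x)}}\;e^{n\LL(x,\lambda_x)}.
\]

By (A3) we can fix a Borel set $\mathcal B$ with $\mu(\mathcal B)>0$ on which $\mu$ has a bounded density. Let $\Omega_n$ be the event that at least two of $\xi_1,\dots,\xi_n$ lie in $\mathcal B$. Its complement has exponentially small probability. If $\mu$ has a bounded density we take $\mathcal B=M$, and $\Omega_n$ is certain for $n\ge2$.

\begin{theorem}
Assume (A1)--(A4). There is a constant $A$, depending only on $m$, such that for all large $n$ the measure $\mathbb P(\hat\xi_n\in dx,\ \Omega_n)$ has a Lebesgue density $p_n$ on $\{|x|\le(\log n)^{-A}\}$ which satisfies
\[
\Big|\frac{p_n(x)}{s_n(x)}-1\Big|\le(\log n)^A\,(n^{-\alpha}+|x|^2)
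\]
throughout that set.
\end{theorem}

Put $X=\exp_{x_0}^{-1}(\xi)$, $V_0=\Cov X$ and $\bar X_n=n^{-1}\sum_{i\le n}\exp_{x_0}^{-1}(\xi_i)$. Let $\mathfrak n$ be the density of $\mathfrak N_m(0,V_0)$, and let
\[
\mathfrak e_n=\mathfrak n-\frac1{6\sqrt n}\sum_{i,j,k}\E[X_iX_jX_k]\,\partial_{ijk}\mathfrak n
\]
be the usual Edgeworth density, where $X_i$ are the coordinates of $X$.

\begin{theorem}
Assume (A1)--(A4). For some $A$ depending only on $m$, and all large $n$,
\begin{equation}\label{second}
d_{TV}\big(\T(\hat\xi_n),\ \bar X_n\big)\le n^{-\alpha}(\log n)^A .
\end{equation}
The same bound holds for the distance between the law of $\sqrt n\,\T(\hat\xi_n)$ and $\mathfrak e_n(y)\,dy$. Moreover,
\begin{equation}\label{first}
d_{TV}\big(\sqrt n\exp_{x_0}^{-1}(\hat\xi_n),\ \mathfrak N_m(0,\Psi^{-1}V_0\Psi^{-1})\big)=O(n^{-\alpha/2}).
\end{equation}
For every $\alpha\in(0,1]$, the order in \eqref{first} cannot be improved in general.
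\end{theorem}

\subsection{Discussion of assumptions and error terms}

Assumptions (A1) and (A4) are made in \cite{HLW}. Our $\Psi$ is the tensor $\Psi_\mu(x_0)$ of that paper, so it includes the cut locus term. Assumption (A2) quantifies the continuity assumed there. Assumption (A3) follows from (A2) unless $\mu$ vanishes near the cut locus. It cannot be omitted from \eqref{first}, as finitely supported laws show. Away from the cut locus $\mu$ may have atoms or other singular parts.

Inequality \eqref{second} compares laws. It does not say that the two random vectors are this close.

The rate \eqref{first} has no logarithmic loss. We do not know whether the logarithms in Theorem 1 and \eqref{second} can be removed. For $\alpha=1$ the power of $n$ in Theorem 1 is optimal: for the uniform law on a short arc of the circle, $\hat\xi_n$ is an ordinary mean and $p_n(0)/s_n(0)=1-3/(20n)+o(1/n)$.

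\subsection{An example}

Let $M=\mathbb R/2\pi\mathbb Z$. Let $\mu$ have density $(1-|s|^\alpha)_+/4\pi$ at $\pi+s$, with its remaining mass at $0$. Then $F$ is even, and on $(-\pi,\pi)$
\[
F''(x)=1-2\pi\psi(\pi+x)\ge\tfrac12 .
\]
So (A1)--(A4) hold with $x_0=0$ and $\Psi=1/2$. By symmetry $\Gamma(0)=0$ and $\mathfrak e_n=\mathfrak n$. Thus $\T(x)=x/2+x|x|^\alpha/(2+2\alpha)$ near $0$, and the expansion in Theorem 2 gives
\[
\mathbb P(\sqrt n\,|\hat\xi_n|\le1)=\int_{-1/2}^{1/2}\mathfrak n(y)\,dy+\frac{\mathfrak n(1/2)}{1+\alpha}\,n^{-\alpha/2}+o(n^{-\alpha/2}).
\]
This proves the last assertion of Theorem 2.

\section{The squared distance near the cut locus}

Below, $c$ and $C$ are positive constants independent of $n$. The letter $K$ stands for $C(\log n)^a$ with $a$ depending only on $m$. All three may change from line to line. Base points and their increments lie in a sufficiently small fixed ball. Put
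\[
\ell=(\log n)^2/n,\qquad\bar\ell=(\log n)^3/n.
\]

The functions $f(\cdot,y)$ are uniformly Lipschitz and semiconcave. If $y\in\C_x$, their symmetric second difference quotients at $x$ are unbounded below \cite[Proposition 2.5]{CMS}. Hence:
\begin{itemize}
\item[$(*)$] If the sum of $\sum_if(\cdot,y_i)$ and a smooth function has a local minimum at $x$, then no $y_i$ lies in $\C_x$.
\end{itemize}

\subsection{Cut times}

Fix $r_0>0$ with $8r_0$ less than the injectivity radius. Let $\Sp=\{|z|=r_0\}$, which is a pair of points if $m=1$, and put $a_x(z)=\rho(x,z)$. For $y$ outside this sphere,
\[
\rho(x,y)=\min_{z\in\Sp}\{a_x(z)+\rho(z,y)\}.
\]
Give the smooth functions on $\Sp$ the $C^2$ norm. For $a$ near the constant $a_0$, let $\gamma_{a,z}$ be the outward unit speed geodesic from $z$ whose initial velocity has tangential part $\operatorname{grad}a(z)$. Define
\[
\Xi_{a,t,z}(z')=a(z')-a(z)+\rho(z',\gamma_{a,z}(t))-t,\qquad
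e_{a,t,z}(z')=\frac{\Xi_{a,t,z}(z')}{|z'-z|^2}.
\]
The function $\Xi$ is non-increasing in $t$. Let $\tau(a,z)$ be the largest $t$ for which $\Xi\ge0$ on $\Sp$. Then $\gamma_{a_x,z}$ continues the geodesic from $x$ to $z$, and reaches the cut point at time $\tau_x(z)=\tau(a_x,z)$. Let $J(a,z,t)$ be the Jacobian of $(z,t)\mapsto\gamma_{a,z}(t)$, computed in a parallel frame and positive at $t=0$. Put $J_x(z)=J(a_x,z,\tau_x(z))\ge0$.

\begin{lemma}\label{cut}
There are $\delta>0$ and sets $\Sp_z\subseteq\Sp$ such that the following hold uniformly for $a$ near $a_0$, $z\in\Sp$ and $|t-\tau_0(z)|\le\delta$.
\begin{itemize}
\item[(a)] Off $\Sp_z$ we have $\Xi\ge c$. For $z'\in\Sp_z$, $\rho$ is smooth at $(z',\gamma_{a,z}(t))$ with bounded derivatives. On $\Sp_z\setminus\{z\}$, the first two derivatives of $e$ in $(a,t)$ are bounded and $\partial_te\le-c$.
\item[(b)] $\tau(\cdot,z)$ is Lipschitz and semiconcave, and $\tau_x$ is Lipschitz on $\Sp$. If $d=\tau(a,z)-t\ge0$, then $cd\le\inf_{z'}e\le Cd$.
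\item[(c)] Let $b_1,\dots,b_k$ be smooth with bounded norms, and put $a^s=a_{x+h}+\sum s_jb_j$ for $s=(h,s_1,\dots,s_k)$. Let $\omega(z,\eta)$ be the diameter of the set of all supergradients of $s\mapsto\tau(a^s,z)$ at points $|s|\le\eta$. Then, for $\eta\le c$,
\[
\omega\le C,\qquad\int_\Sp J_x(z)\,\omega(z,\eta)\,dz\le C\eta .
\]
The constants depend on the $b_j$ only through $k$ and the bound on their norms.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal K$ be the compact set of pairs $(z,y)\in\Sp\times\C_{x_0}$ with $r_0+\rho(z,y)=\rho(x_0,y)$. For such a pair, the segment from $z$ to $y$ is a proper part of a minimal geodesic. So $\rho$ is smooth near $\mathcal K$.

If $(z,y)$ and $(z',y)$ are both near $\mathcal K$, the angle $\theta$ at $y$ between the two minimal geodesics is comparable to $|z-z'|$. This follows by compactness from two facts about $\mathcal K$. Distinct points $z$ give distinct directions at $y$. Also, $z\mapsto$ (direction at $y$) is an immersion, because the geodesic has no conjugate point and is transversal to $\Sp$.

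Take $\Sp_z=\{\Xi_{a_0,\tau_0(z),z}\le\delta_1\}$ with $\delta_1$ small, and then take $\delta$ and $\|a-a_0\|$ much smaller. The first two assertions follow, and $\partial_t\Xi=\cos\theta-1$ gives $\partial_te\le-c$. Finally, $\Xi$ is the sum of
\[
a(z')-a(z)-\nabla a(z)\cdot(z'-z)
\]
and a smooth function of $(z,\nabla a(z),t,z')$. The first term is linear in $a$ and at most $C\|a\||z'-z|^2$ in size. The second vanishes to second order at $z'=z$ for all values of the parameters, by the first variation formula. This bounds the derivatives of $e$.

(b) The infimum of $e$ over $\Sp_z\setminus\{z\}$ vanishes at $(a_0,\tau_0(z))$, since otherwise $\Xi\ge0$ would persist for larger $t$. By (a) this infimum is Lipschitz in $a$, and decreases in $t$ at a rate between $c$ and $C$. Its zero is $\tau(a,z)$. This gives the Lipschitz property in $a$ and the bounds on $\inf e$. For $a=a_x$, $e$ is also Lipschitz under a simultaneous rotation of $z$ and $z'$ wherever $\Xi$ is small, so $\tau_x$ is Lipschitz.

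At the midpoint of the two pairs $(a\pm b,\tau(a\pm b,z))$, part (a) gives $e\ge-C\|b\|^2$. Hence
\[
2\tau(a,z)\ge\tau(a+b,z)+\tau(a-b,z)-C\|b\|^2 .
\]

(c) For $t<\tau(a,z)$, part (b) shows that $z$ is the unique minimiser of $a+\rho(\cdot,\gamma_{a,z}(t))$ and is non-degenerate. So $(z,t)\mapsto\gamma_{a,z}(t)$ is an injective immersion there. By continuity from $a_0$, $J>0$.

Let $\chi_1$ be a smooth function which equals $1$ near $\C_{x_0}$ and is supported close to it. By compactness, each $y$ in its support is $\gamma_{a,z}(t)$ with $z$ a minimiser and $\tau_0(z)-\delta/2<t\le\tau(a,z)$. Therefore
\[
\int_\Sp\int_{\tau_0(z)-\delta}^{\tau(a,z)}\chi_1(\gamma_{a,z}(t))\,J(a,z,t)\,dt\,dz=\int_M\chi_1
\]
is independent of $a$. The integrand is a smooth function of $t$ and the $2$-jet of $a$ at $z$. Taking second differences in $s$, and using the Lipschitz property of $\tau$, gives
\begin{equation}\label{volume}
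\int_\Sp J_x(z)\{2\tau(a^0,z)-\tau(a^s,z)-\tau(a^{-s},z)\}\,dz=O(|s|^2).
\end{equation}

The function $g(s)=\tau(a^s,z)-C|s|^2$ is concave. Subtract from it a supporting affine function at $0$. Choose a cross-polytope containing $\{|s|\le2\eta\}$, with vertices $\pm s^{(j)}$ of size $O(\eta)$. On it,
\[
0\ge g\ge\sum_j\{g(s^{(j)})+g(-s^{(j)})\}.
\]
The supergradients of $g$ on $\{|s|\le\eta\}$ are thus bounded by $\eta^{-1}$ times the modulus of this sum. Now apply \eqref{volume}.
\end{proof}

\subsection{Taylor remainders}

Fix a small $\eta_0>0$. If $y=\gamma_{a_x,z}(\tau_x(z)-d)$ with $0<d<\eta_0$, we call $(z,d)$ the coordinates of $y$ and $d$ its \emph{depth} as seen from $x$. Other points $y\notin\C_x$ are given depth $\eta_0$; they avoid a fixed neighbourhood of $\C_{x_0}$. By (A2), $\mu(\C_x)=0$, and the density of $\mu$ in these coordinates is at most $C(J_x(z)+d)$. Put
\[
R(u)=R_x(u,y)=f(x+u,y)-f(x,y)-v_x(y)\cdot u .
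\]

\begin{lemma}\label{rem}
\begin{itemize}
\item[(a)] $R(u)\le C|u|^2$, $\ |R(u)|\le C\min(|u|,|u|^2/d)$, and
\[
R(u)=\tfrac12u^\top\nabla^2R(0)u+O(|u|^3/d^3).
\]
\item[(b)] If $d\le c$, there is $u$ with $0<|u|\le Cd$ and $R(u)\le-c|u|^2/d$.
\item[(c)] For fixed $x,z$ and $u\ne0$, the function $\varrho(d)=R(u)/|u|^2$ is Lipschitz, and $\varrho'\ge c\varrho^2-C$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
For points of depth $\eta_0$, part (a) follows from smoothness. Otherwise let $t=\tau_x(z)-d$, $\Xi=\Xi_{a_x,t,z}$ and $g=a_{x+u}-a_x$. Then $\rho(x+u,y)=a_{x+u}(z)+t+r$, where
\begin{equation}\label{r}
r=\min_{z'}\{\Xi(z')+g(z')-g(z)\}\le0 .
\end{equation}
Consequently
\begin{equation}\label{R}
R(u)=R^0(u)+(a_{x+u}(z)+t)\,r+\tfrac12r^2,
\end{equation}
where $R^0$ is the first-order Taylor remainder of the smooth function $u\mapsto\frac12(a_{x+u}(z)+t)^2$. Let $z^*$ attain the minimum in \eqref{r}, and put $w=|z^*-z|$. Since $|g(z')-g(z)|\le C|u||z'-z|$,
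\begin{equation}\label{w}
cdw^2\le\Xi(z^*)\le C|u|w,\qquad|r|\le C|u|w .
\end{equation}
Thus $z^*\in\Sp_z$ and $w\le C\min(1,|u|/d)$, which gives the first two bounds in (a).

For the third we may assume $|u|\le d^2$. In a chart at $z$, the expression minimised in \eqref{r} is a quadratic form in $(z'-z,u)$ plus $O((|z'-z|+|u|)^3)$. Both the expression and the form are minimised at $|z'-z|\le C|u|/d$. The minimum of the form is quadratic in $u$, and the bound follows.

For (b), Lemma \ref{cut}(b) provides $z'\ne z$ with $\Xi(z')\le Cd|z'-z|^2$. Since $\nabla_xa_x(z)=-z/r_0$ at $x=0$, the vector $\nabla_xa_x(z')-\nabla_xa_x(z)$ has length at least $c|z'-z|$. Take $u$ opposite to it, with $|u|$ a large constant multiple of $d|z'-z|$. Then $r\le-c|u|^2/d$, and \eqref{R} gives (b).

For (c), Lemma \ref{cut}(a) and \eqref{w} give $\partial_dr\ge cr^2/|u|^2$ almost everywhere. By \eqref{R},
\[
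\partial_dR=\rho(x+u,y)\,\partial_dr-r+O(|u|^2),\qquad|R|\le C(|r|+|u|^2).\qedhere
\]
\end{proof}

Since $R\le C|u|^2$ and $F\in C^2$, we also have
\begin{equation}\label{ER}
\E|R_x(u,\xi)|\le C|u|^2 .
\end{equation}

\subsection{Moving the base point}

We now move $x$ while keeping $(z,d)$ fixed. The next lemma improves, on average over $z$, the obvious bound $O(|h|)$ for the change in $e$.

\begin{lemma}\label{key}
For each $x$, $n$ and $\eta\le\eta_0$ there is a function $\Lambda(z,\eta)\in[\eta,C]$, with
\[
\int_\Sp J_x(z)\Lambda(z,\eta)\,dz\le C\eta\log n,
\]
which has the following property. In the notation of the preceding proof, suppose that $d\le\eta$, $|h|\le\eta$, $|u|\le\eta w$ and $w\ge n^{-5}$. Then, with $t'=\tau_{x+h}(z)-d$,
\[
|e_{a_{x+h},t',z}(z^*)-e_{a_x,t,z}(z^*)|\le C|h|\,\Lambda(z,\eta).
\]
\end{lemma}

\begin{proof}
We perturb $a_x$ by $O(\eta)$, within a family of bounded dimension, so that $z^*$ ties exactly with $z$.

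Put $\Xi_1=\Xi_{a_x,t-\eta,z}$, so that $\Xi_1(z')\ge c_1\eta|z'-z|^2$. By the minimality of $z^*$,
\[
\Xi_1(z')\ge\Xi(z^*)+g(z^*)-g(z')+(\Xi_1-\Xi)(z'),
\]
with equality at $z^*$. Near $z^*$, the function $\Xi_1-\Xi$ is the integral of $1-\cos\theta$ over a time interval of length $\eta$. So at $z^*$ the right side has value $O(\eta w^2)$ and gradient $O(\eta w)$. Its second derivatives are $O(\eta)$ on a neighbourhood of $z^*$ of fixed size. On that neighbourhood, therefore, $\Xi_1\ge P$, where
\[
P(z')=\Xi_1(z^*)+p_1\cdot(z'-z^*)-C\eta|z'-z^*|^2,\qquad|p_1|\le C\eta w .
\]

Let $\beta$ be the power of $2$ in $[c_2w,2c_2w)$, where $c_2$ is a small constant. Let $q^*\in\mathbb Z^m$ be nearest to $z^*/\beta$. Then $P(z')=\eta\beta^2P_0(z'/\beta-q^*)$ for a quadratic polynomial $P_0$ with bounded coefficients. Fix a smooth $\chi_0:\mathbb R^m\to[0,1]$ which equals $1$ on $[-1,1]^m$ and is supported in $[-2,2]^m$. For a large constant integer $k_0$ put
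\[
b(z')=-\eta\beta^2\sum_{q\in q^*+k_0\mathbb Z^m}(\chi_0P_0)(z'/\beta-q).
\]
If $c_2$ is small, the bump with $q=q^*$ lies in the above neighbourhood and avoids $z$. On it, $\Xi_1\ge\max(P,0)$ gives $\Xi_1+b\ge0$, with equality at $z^*$. If $k_0$ is large, the other bumps lie at distance at least $k_0\beta/2$ from $z$. On them, $|b|\le C\eta\beta^2\le c_1\eta|z'-z|^2$.

Since $b$ vanishes near $z$, adding it to $a_x$ does not change the geodesic from $z$, and changes $\Xi$ by $b$. We conclude that
\[
\tau(a_x+b,z)=t-\eta,\qquad e_{a_x+b,\,t-\eta,\,z}(z^*)=0 .
\]

The function $b$ is a linear combination, with coefficients $O(\eta)$, of the functions
\[
\beta^2\sum_{q\in q_0+k_0\mathbb Z^m}(\chi_0P_1)(\cdot/\beta-q),
\]
where $q_0$ runs over the residues modulo $k_0$ and $P_1$ over the monomials of degree at most $2$. This family depends only on $\beta$, and its size and norms are bounded. Let $a^s$ and $\omega_\beta$ be as in Lemma \ref{cut}(c) for this family. Then $a_x+b=a^{s^*}$ with $|s^*|\le C\eta$.

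At $z^*$, the value of $e$ at $(a^s,\tau(a^s,z))$ is non-negative for all $s$, and zero for $s=s^*$. Hence $-\partial_se/\partial_te$, evaluated at $(a^{s^*},t-\eta)$, is a supergradient of $\tau$ at $s^*$. Adding $b$ changes $e(z^*)$ by a constant. So the $h$-component of this supergradient is within $C\eta$ of the value $p_2$ of $-\partial_xe/\partial_te$ at $(a_x,t)$. The mean value theorem now gives
\[
|t'-t-p_2\cdot h|\le|h|\{\omega_\beta(z,C\eta)+C\eta\}.
\]
The difference to be estimated is $\partial_te\,(t'-t-p_2\cdot h)+O(|h|^2)$. So we may take $\Lambda=\eta+\max_\beta\omega_\beta(z,C\eta)$, the maximum being over the $O(\log n)$ possible values of $\beta$.
\end{proof}

Fix a small $\lambda\in\mathbb R^m$ and define the tilted laws
\[
\mu_x(dy)=e^{\lambda\cdot v_x(y)-\LL(x,\lambda)}\mu(dy).
\]
Put $\iota=\min\{1,1/(nd)\}$. Its expectation under $\mu_x$ is at most $K/n$. By Lemma \ref{rem}(a,b) we can fix $c_*>0$ with the following property: a sum of at most $n$ remainders, one of which has depth at most $c_*/n$, is negative somewhere in $\{|u|\le\bar\ell\}$.

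\begin{proposition}\label{couple}
For $|h|\le\bar\ell$ there is a coupling of $\xi\sim\mu_x$ and $\xi'\sim\mu_{x+h}$, together with a random variable $\epsilon>0$, for which the following hold. Unprimed quantities refer to $(x,\xi)$ and primed ones to $(x+h,\xi')$.
\begin{itemize}
\item[(a)] $\E|v'-v|\le Kn^{-\alpha}$ and $\E[\epsilon+\iota|v'-v|]\le Kn^{-1-\alpha}$.
\item[(b)] $|R'-R|\le\epsilon/n$ on $\{|u|\le\bar\ell\}$. If $\epsilon<1$, then either $d=d'\le c_*/n$, or $|R'-R|\le\epsilon n|u|^2$ on that ball.
\item[(c)] On $\{d\le\bar\ell,\ \epsilon<1\}$ we have $\epsilon=\epsilon_*(z)$, where $\int_\Sp(J_x+\bar\ell)\,\epsilon_*\,dz\le K/n$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth cutoff which equals $1$ near $\C_{x_0}$ and is supported where (A2) applies and the depth is less than $\eta_0$. In their respective coordinates $(z,d)$, the densities of $\chi\mu_x$ and $\chi\mu_{x+h}$ differ by $O(|h|^\alpha)$. The densities of $(1-\chi)\mu_x$ and $(1-\chi)\mu_{x+h}$ with respect to $\mu$ differ by $O(|h|)$. Match the common part of the first pair by equal $(z,d)$, and that of the second pair by $\xi'=\xi$. Couple the rest arbitrarily. For matched pairs, $|v'-v|\le C|h|$.

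For unmatched pairs put $\epsilon=K(\iota+\iota')$. Take $K$ so large that $\epsilon\ge1$ when $\min(d,d')\le\bar\ell$, and that (b) follows from Lemma \ref{rem}(a). These pairs have probability $O(|h|^\alpha)$. They contribute at most
\[
K|h|^\alpha\int_0^1\min\{1,1/(ns)\}\,ds\le Kn^{-1-\alpha}
\]
to the second expectation in (a). For matched pairs of the second kind, $|R'-R|\le C|h||u|^2$, and we put $\epsilon=K/n^2$.

For matched pairs of the first kind put $\epsilon=K\Theta/n^2$, where
\[
\Theta=\sum_{\eta\ge\max(d,\bar\ell)}\eta^{-2}\Lambda(z,\eta)\ge1 .
\]
Here $\eta$ runs over the numbers $2^{-j}\eta_0$, $j\ge0$, and $\Lambda$ is the sum of the functions in Lemma \ref{key} for $x$ and $x+h$. Since $|J_{x+h}-J_x|\le C\bar\ell$, we have $\int(J_x+\eta)\Lambda\,dz\le C\eta\log n$ for $\eta\ge\bar\ell$. This gives $\E\Theta\le C(\log n)^2$, and hence (a). It also gives (c).

It remains to prove (b) for these pairs. Inserting $z^*$ in the minimum which defines $r'$ gives
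\[
r'-r\le w^2|e'(z^*)-e(z^*)|+C|h||u|w .
\]
Let $n^{-5}\le|u|\le\bar\ell$. If $w\le|u|/\eta_0$, the right side is at most $C|h||u|^2$. Otherwise take the least admissible $\eta\ge\max(d,\bar\ell,|u|/w)$. By Lemma \ref{key} the right side is at most
\[
C|h|w^2\Lambda(z,\eta)\le C|h|\,\Theta\,(w\eta)^2 .
\]
By \eqref{w}, we always have $w\eta\le C\bar\ell$, and $w\eta\le K|u|$ if $d\ge c_*/n$. The same bounds hold for $r-r'$ by symmetry, and for $|h||r|$ by \eqref{w}. From \eqref{R},
\[
|R'-R|\le C|r'-r|+C|h|(|r|+|u|^2),
\]
so both inequalities in (b) hold for these $u$. For $|u|<n^{-5}$, the first follows from $|R|,|R'|\le C|u|$. The second follows from the expansion in Lemma \ref{rem}(a), by comparison with the point $n^{-5}u/|u|$.
\end{proof}

\section{Proof of Theorem 1}

Fix $x$ with $|x|\le(\log n)^{-A}$ and take $\lambda=\lambda_x$, so that $v_x$ is centred under $\mu_x$. This $\lambda$ is kept fixed when the base point moves. No exponent in a factor $K$ will depend on $A$, so we may assume that $K|x|\le1$. We call a quantity \emph{negligible} if it is $O(n^{-j})$ for every $j$.

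\subsection{Three lemmas}

Let $n-(\log n)^3\le N\le n$ and take $N$ independent copies of the coupling in Proposition \ref{couple}. Put $D=\sum R_i$ and $S=\sum v_i$, and define $D'$ and $S'$ similarly. Let $T=\sum T_i$, where each $T_i$ is chosen deterministically to be $v_i$ or $v_i'$. By Proposition \ref{reg}, $|\E T|\le Cn\bar\ell\le K$.

Put $\varpi(s)=(1+|s|)^{-m-1}$ and $\E^*Y=n^{m/2}\E[Y\varpi(T)]$. The $T_i$ are bounded with uniformly non-degenerate covariances, so $|\E e^{it\cdot T}|\le e^{-cn|t|^2}$ on a small fixed ball $|t|\le t_0$. By Fourier inversion, $T$ lies in any given unit ball with probability $O(n^{-m/2})$. Deleting one term of $T$ changes $\varpi(T)$ by a bounded factor. Hence $\E^*Y\le C\,\E Y$ whenever $Y\ge0$ depends on one copy only.

Define
\[
\sigma(D)=\inf_{0<|u|\le\bar\ell}\frac{D(u)}{n|u|^2},\qquad
Q(D)=\det\big(n^{-1}\nabla^2D(0)\big)\,1_{\{\sigma(D)\ge0\}} .
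\]
Semiconcavity gives $0\le Q\le C$.

\begin{lemma}\label{anti}
$\E^*1_{\{|\sigma(D)|\le\epsilon\}}$ is at most $K\epsilon$ if $\epsilon\ge1/n$ is a constant, and at most $Kn^{-\alpha}$ if $\epsilon=\sum\epsilon_i$.
\end{lemma}

\begin{proof}
We prove the bound $K(\E^*\epsilon+1/n)$ in both cases. First, outside an event of negligible probability, at most $(\log n)^4$ of the depths are at most $\bar\ell$, and
\begin{equation}\label{far}
\sum_{i:\,d_i>\bar\ell}R_i(u)\ge c_3n|u|^2\qquad\text{for all }|u|\le\bar\ell .
\end{equation}
The count is a binomial tail bound. For \eqref{far}, the variable $1_{\{d>\bar\ell\}}R(u)/|u|^2$ has mean at least $c$, by (A4), \eqref{ER} and $R\le C|u|^2$. Its size and variance are at most $C/\bar\ell$. Apply Bernstein's inequality on a net of polynomial size in $\{n^{-5}\le|u|\le\bar\ell\}$, and use Lemma \ref{rem}(a) for smaller $u$.

By Markov's inequality we may assume that $\epsilon<\min(1,c_3/4)$. If $|\sigma(D)|\le\epsilon$, then \eqref{far} provides $u\neq0$ and $i$ with
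\begin{equation}\label{pivot}
d_i\le\bar\ell,\qquad\sigma(D)\ge-\epsilon,\qquad D(u)\le2\epsilon n|u|^2,\qquad R_i(u)\le-n|u|^2/K_1,
\end{equation}
where $K_1=2(\log n)^4/c_3$.

Fix $i$, $z_i$ and the other copies. This determines $\epsilon$, by Proposition \ref{couple}(c). Suppose that \eqref{pivot} can be satisfied for two values $s<s'$ of $d_i$, and take the $u$ belonging to $s'$. By Lemma \ref{rem}(c), decreasing $d_i$ from $s'$ to $s$ lowers $R_i(u)/|u|^2$ by at least $c(n/K_1)^2(s'-s)$. Hence
\[
-\epsilon\le2\epsilon-cn(s'-s)/K_1^2 .
\]
So $d_i$ is confined to an interval of length $K\epsilon/n$. The density of $(z_i,d_i)$ there is at most $C(J_x+\bar\ell)$, and $\varpi(T)\le C\varpi(T-T_i)$. By Proposition \ref{couple}(c), the index $i$ contributes at most $(K/n)(\E^*\epsilon+1/n)$. Now sum over $i$.
\end{proof}

A \emph{mark} is a functional $\Phi$ on the continuous functions on $\{|u|\le\bar\ell\}$ such that $|\Phi|\le K$ and $|\Phi(D)-\Phi(D')|\le Kn\|D-D'\|_\infty$. Write $\G=Q\Phi$. If two sums of remainders satisfy $|D-D'|\le\epsilon n|u|^2$ on this ball, or if $\epsilon\ge1$, then
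\begin{equation}\label{lip}
|\G(D)-\G(D')|\le K\big(\epsilon+1_{\{|\sigma(D)|\le\epsilon\}}\big).
\end{equation}
Apply this to $D-R_i$ and $D$ with $\epsilon=C\iota_i$. Lemma \ref{anti} for the other copies gives, for $Y\ge0$ depending only on copy $i$,
\begin{equation}\label{infl}
\E^*\big[Y\,|\G(D)-\G(D-R_i)|\big]\le K\,\E[Y\iota_i].
\end{equation}

A \emph{kernel} is a function $\kappa(s)=\int\hat\kappa(t)e^{it\cdot s}dt$, where $\hat\kappa$ is supported in $\{|t|\le t_0\}$ and has $C^{m+2}$ norm at most $K$. Derivatives and bounded translates of kernels are kernels, and $(1+|s|)|\kappa(s)|\le K\varpi(s)$.

\begin{lemma}\label{stein}
For every mark and kernel, $n^{m/2}|\E[\G(D)\nabla\kappa(T)]|\le K/n$.
\end{lemma}

\begin{proof}
Put $\pi_j(t)=\E[T_je^{it\cdot T_j}]/\E e^{it\cdot T_j}$. Given a kernel $\zeta$, define a vector of kernels $\zeta_j$ by $\hat\zeta_j=\pi_j\hat\zeta$. Then $T_j\zeta(T)-\zeta_j(T)$ has conditional mean zero given the copies other than $j$. By \eqref{infl},
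\[
n^{m/2}\big|\E[\G(D)\{T_j\zeta(T)-\zeta_j(T)\}]\big|\le K/n .
\]
Sum over $j$ and use $|T\zeta(T)|\le K\varpi(T)$. This gives $n^{m/2}|\E[\G(D)\sum_j\zeta_j(T)]|\le K$.

By Taylor's formula, $\sum_j\pi_j(t)=\E T+in\Sigma(t)t$. The matrix $\Sigma(t)$ has bounded derivatives and, for small $t_0$, is close to $V_0$. As $|\E T|\le K$, we obtain for each coordinate $l$
\[
n^{m/2}\Big|\E\Big[\G(D)\int i(\Sigma(t)t)_l\,\hat\zeta(t)e^{it\cdot T}dt\Big]\Big|\le K/n .
\]
Take $\hat\zeta=(\Sigma^{-1})_{kl}\hat\kappa$ and sum over $l$. The integral becomes $\partial_k\kappa(T)$.
\end{proof}

\begin{lemma}\label{stat}
For every mark and kernel,
\[
n^{m/2}\big|\E[\G(D')\kappa(S')]-\E[\G(D)\kappa(S)]\big|\le Kn^{-\alpha}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{couple}(b), inequality \eqref{lip} holds with $\epsilon=\sum\epsilon_i$; in the exceptional case $d_i=d_i'\le c_*/n$, both values of $Q$ vanish. So Lemma \ref{anti} allows us to replace $\G(D')$ by $\G(D)$.

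Now replace $v_i'$ by $v_i$, one index at a time. With $T^{(i)}=\sum_{j<i}v_j+\sum_{j>i}v_j'$, the $i$th difference is
\[
n^{m/2}\int_0^1\E\big[\G(D)\,(v_i'-v_i)\cdot\nabla\kappa\big(T^{(i)}+v_i+s(v_i'-v_i)\big)\big]\,ds .
\]
By \eqref{infl}, replacing $D$ by $D-R_i$ costs at most $K\E[\iota|v'-v|]$. After this replacement, condition on copy $i$ and apply Lemma \ref{stein} to the others. This gives the bound $K\E|v'-v|/n$. Both bounds are at most $Kn^{-1-\alpha}$, and we sum over $i$.
\end{proof}

\subsection{The saddlepoint approximation}

For a sample of size $N$, write
\[
\FF=\sum f(\cdot,\xi_i),\qquad S_{x'}=\nabla\FF(x'),\qquad D_{x'}=\sum R_{x'}(\cdot,\xi_i).
\]
From now on $\E$ refers to sampling from $\mu$, and $\E_x$ to sampling from $\mu_x$. Let $\phi$ be a smooth radial probability density which is positive exactly on the open unit ball. Put $\phi_\ell=\ell^{-m}\phi(\cdot/\ell)$ and $\tilde\FF=\FF*\phi_\ell$. Let $\tilde v$ and $\tilde H$ be the gradient and Hessian of $f(\cdot,\xi)*\phi_\ell$. Finally put $b_n=n^{-\alpha}+|x|^2$.

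\medskip
\noindent\textbf{Step 1.} \textit{Convexity at scale $\ell$.}

We have $\tilde H\le CI$, $|\tilde H|\le C/\ell$ and $\E\tilde H=\nabla^2F*\phi_\ell$. Hence $\E|\tilde H|\le C$. For a small fixed ball $U$ about $0$ and a small $c_0>0$, let
\[
\mathcal E=\{\nabla^2\tilde\FF\ge c_0nI\text{ on }3U\}.
\]
By (A4) and Bernstein's inequality on a polynomial net, $\mathcal E^c$ has negligible probability. This remains true with $2c_0$ in place of $c_0$, and under any sampling law whose density with respect to $\mu$ is $1+o(1)$.

On $\mathcal E$, the convex function $g=Cn|\cdot|^2-\FF$ has $\Delta g*\phi_\ell\le Cn$. So the measure $\Delta g$ gives mass $O(n\ell^m)$ to balls of radius $\ell$. The spherical means of $g$ are convex and non-decreasing in the radius, and by the divergence theorem their slope up to radius $\ell$ is $O(n\ell)$. Therefore, on $2U$,
\begin{equation}\label{close}
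|\FF-\tilde\FF|\le Cn\ell^2,\qquad|S_{x'}-\nabla\tilde\FF(x')|\le Cn\ell .
\end{equation}
The second bound follows from the first and from $D_{x'}(u)\le Cn|u|^2$ at $|u|=\ell$. It follows that, for $x'$ and $x'+u$ in $U$,
\begin{equation}\label{local}
D_{x'}(u)\ge\tfrac12c_0n|u|^2-Cn\ell|u|-Cn\ell^2>0\qquad\text{if }|u|\ge\bar\ell .
\end{equation}

\medskip
\noindent\textbf{Step 2.} \textit{An exact formula and its smoothing.}

Take $N=n$ for the moment. On $\{\xi_i\in\mathcal B\}$, the vector $v_x(\xi_i)$ has a bounded density. For $Y$ vanishing off $\Omega_n$, define $\E[Y\delta(S_x)]$ as follows. Split according to which observations lie in $\mathcal B$, and choose one such index $i$. Set $v_x(\xi_i)=-\sum_{j\ne i}v_x(\xi_j)$, multiply by the density at this value, and integrate over the other observations. A linear change of variables shows that the choice of $i$ does not matter.

Fix the observations other than $\xi_i=y$. The function $y\mapsto\min\FF$ is Lipschitz. Where it is differentiable, its gradient equals $-\exp_y^{-1}(x')$ for every minimiser $x'$. So the minimiser is unique for almost every $y$. By $(*)$, a minimiser $x'$ lies off the cut loci and satisfies $S_{x'}=0$. This equation determines $y$ as a smooth function of $x'$ on an open set, with Jacobian $|\det\nabla^2\FF(x')|/|\det\partial_yv_{x'}|$. The area formula gives the density
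\[
p_n(x)=\E\big[1_{\Omega_n}\det\nabla^2\FF(x)\,1_{\{x\text{ minimises }\FF\}}\,\delta(S_x)\big].
\]
Since $S_x=0$ here, we may replace $\E$ by $e^{n\LL(x,\lambda)}\E_x$.

Let $k=\lceil(\log n)^2\rceil$, and let $\Omega'$ be the event that at least two of the last $k$ observations lie in $\mathcal B$. Consider the following three events: $\mathcal E^c$; the complement of $\Omega'$; and the event that $\FF(x')\le\FF(x)$ for some $x'\notin U$. For every $i$, each is contained in an event of negligible probability which does not involve $\xi_i$. For the third event this follows from (A1) and Hoeffding's inequality on a finite net. So these events contribute negligibly, even with the factor $\delta(S_x)$. By \eqref{local},
\[
p_n(x)=n^me^{n\LL(x,\lambda)}\big\{\E_x[1_{\Omega'}Q(D_x)\delta(S_x)]+\text{negligible}\big\}.
\]

Let $D$ and $S$ be the sums at $x$ over the first $n-k$ observations. By \eqref{lip},
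\[
|Q(D_x)-Q(D)|\le K\sum_{i>n-k}\big(k\iota_i+1_{\{|\sigma(D)|\le Ck\iota_i\}}\big).
\]
In the $i$th term, use another of the last $k$ observations lying in $\mathcal B$ to integrate out $\delta$. This leaves a factor of at most $Ck1_{\{|S|\le Ck\}}\le K\varpi(S)$. By Lemma \ref{anti}, replacing $Q(D_x)$ by $Q(D)$ therefore costs $O(Kn^{-m/2-1})$. What remains is $\E_x[Q(D)\kappa_0(S)]$, where
\[
\hat\kappa_0(t)=(2\pi)^{-m}\,\E_x\Big[1_{\Omega'}\exp\Big(it\cdot\sum_{j>n-k}v_x(\xi_j)\Big)\Big].
\]

Let $\nu(t)=\E_x[1_{\mathcal B}(\xi)e^{it\cdot v_x(\xi)}]$. This is the transform of a bounded density with bounded support and mass at least $c$. So $\|\nu\|_{L^2}\le C$, and $|\nu(t)|\le\nu(0)-c$ for $|t|\ge t_0/2$. For such $t$, the binomial expansion gives
\[
|\hat\kappa_0(t)|\le k^2|\nu(t)|^2(1-c)^{k-2}.
\]
Multiplying $\hat\kappa_0$ by a smooth cutoff thus yields a kernel $\kappa$ for which $\|\kappa-\kappa_0\|_\infty$ and $\hat\kappa(0)-(2\pi)^{-m}$ are negligible.

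From now on $N=n-k$. Write $\langle\Phi,\zeta\rangle=n^{m/2}\E_x[Q(D)\Phi(D)\zeta(S)]$. We have shown that
\begin{equation}\label{reduced}
p_n(x)=n^{m/2}e^{n\LL(x,\lambda)}\{\langle1,\kappa\rangle+O(K/n)\}.
\end{equation}

\medskip
\noindent\textbf{Step 3.} \textit{Comparison with the mollified function.}

Work on $\mathcal E$. Let $\mathcal P$ be the image of $\{|x'-x|<2\ell\}$ under $\nabla\tilde\FF$, and let $Z$ be the inverse of $\nabla\tilde\FF$. For $p\in\mathcal P$, \eqref{close} shows that the minimisers of $\FF(x')-p\cdot x'$ over $U$ are within $C\ell$ of $Z(p)$. By $(*)$ and \eqref{local}, they are exactly the points $x'$ with $|x'-x|\le\bar\ell$ which lie off the cut loci and satisfy $S_{x'}=p$ and $\sigma(D_{x'})\ge0$. The minimum is concave in $p$, so the minimiser $Z_0(p)$ is unique for almost every $p$. For bounded $\Upsilon$ vanishing off $\mathcal P$, the area formula gives
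\begin{equation}\label{area}
\int\Upsilon(p)\,dp=n^m\int_{|h|\le\bar\ell}Q(D_{x+h})\,\Upsilon(S_{x+h})\,dh .
\end{equation}

Suppose that $|x'-x|\le\bar\ell$ and $\sigma(D_{x'})\ge0$. Consider
\[
\tilde D(u)=(D_{x'}*\phi_\ell)(u)=\tilde\FF(x'+u)-\FF(x')-S_{x'}\cdot u .
\]
Let $\mathsf u$ be its minimiser, $\mathsf m$ its minimum, and $\mathsf B$ its inverse Hessian at $\mathsf u$. By \eqref{close},
\[
|\mathsf u|\le C\ell,\qquad|\mathsf m|\le Cn\ell^2,\qquad|\mathsf B|\le C/n .
\]
We have $\nabla^2\tilde D\ge c_0nI$, and $|\nabla^3\tilde D|\le Cn/\ell$ for $|u|\le C\ell$ because $0\le D_{x'}\le Cn|u|^2$. So if two such functions $D_{x'}$ differ by at most $s$ on $\{|u|\le\bar\ell\}$, then $\mathsf u$, $\mathsf m$ and $\mathsf B$ differ by at most $Cs/(n\ell)$, $s$ and $Cs/(n\ell)^2$ respectively. Extend these three functionals to all continuous functions, with bounds and Lipschitz constants of the same order. Then the components of $n\mathsf u$, $n\mathsf m$ and $n\mathsf B$ are marks.

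The function
\[
G(p)=\min_U\{\tilde\FF(x')-p\cdot x'\}-\min_U\{\FF(x')-p\cdot x'\}
\]
is Lipschitz, with $\nabla G=Z_0-Z$ almost everywhere on $\mathcal P$. Thus, for almost every $p$ and $x'=Z_0(p)$,
\[
Z=x'+\mathsf u,\qquad G=\mathsf m,\qquad\nabla G=-\mathsf u,\qquad\nabla Z=\mathsf B .
\]

Put $\vartheta=N\nabla_x\LL(x,\lambda)$. Proposition \ref{reg}, applied to $e^{\lambda\cdot v}-1$, gives $|\vartheta|\le Cn|x|$ and
\begin{equation}\label{cumul}
N\{\LL(x+h,\lambda)-\LL(x,\lambda)\}=\vartheta\cdot h+O(Kn^{-\alpha}),\qquad|h|\le\bar\ell .
\end{equation}
Tilt to $\mu_{x+h}$, discard $1_{\mathcal E}$ and use Lemma \ref{stat}. For every mark $\Phi$ and kernel $\zeta$ this gives
\begin{multline}\label{transfer}
n^{m/2}e^{-N\LL(x,\lambda)}\,\E\big[1_{\mathcal E}\,(Q\Phi)(D_{x+h})\,e^{\lambda\cdot S_{x+h}}\zeta(S_{x+h})\big]\\
=e^{\vartheta\cdot h}\langle\Phi,\zeta\rangle+O(Kn^{-\alpha}).
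\end{multline}

Define $\varphi(x+h)=e^{-\vartheta\cdot h}\phi_\ell(h)$. For each $h$, both $\ell^m\varphi(x+h+\mathsf u)$ and $\ell^{m+1}\nabla\varphi(x+h+\mathsf u)$ are marks. Also $(\bar\ell/\ell)^m\le K$, and
\[
\int e^{\vartheta\cdot h}\varphi(x+h+\mathsf u)\,dh=e^{-\vartheta\cdot\mathsf u},\qquad
\int e^{\vartheta\cdot h}\nabla\varphi(x+h+\mathsf u)\,dh=-\vartheta e^{-\vartheta\cdot\mathsf u}.
\]

We now take expectations in \eqref{area} for two choices of $\Upsilon$, using \eqref{transfer}. The first is $\Upsilon=e^{\lambda\cdot p}\kappa(p)\varphi(Z(p))$. Substituting $p=\nabla\tilde\FF(x')$ on the left gives
\begin{equation}\label{id1}
\mathcal I=\langle e^{-\vartheta\cdot\mathsf u},\kappa\rangle+O(Kn^{-\alpha}),
\end{equation}
where, with the derivatives of $\tilde\FF$ taken at $x'$,
\[
\mathcal I=n^{m/2}e^{-N\LL(x,\lambda)}\int\varphi(x')\,\E\big[1_{\mathcal E}\,e^{\lambda\cdot\nabla\tilde\FF}\kappa(\nabla\tilde\FF)\det(n^{-1}\nabla^2\tilde\FF)\big]\,dx' .
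\]
The second is $\Upsilon=n\nabla_p\{e^{\lambda\cdot p}\kappa(p)\varphi(Z(p))G(p)\}$, whose integral is zero. It gives
\[
\langle n\mathsf u\,e^{-\vartheta\cdot\mathsf u},\kappa\rangle
=\langle n\mathsf m\,e^{-\vartheta\cdot\mathsf u},\nabla\kappa\rangle
+\langle n\mathsf m\,(\lambda-\mathsf B\vartheta)e^{-\vartheta\cdot\mathsf u},\kappa\rangle+O(Kn^{-\alpha}).
\]
The first term on the right is $O(K/n)$ by Lemma \ref{stein}, and the second is $O(K|x|)$. Hence
\[
\langle(\vartheta\cdot\mathsf u)e^{-\vartheta\cdot\mathsf u},\kappa\rangle=O(Kb_n).
\]
Since $(1+\vartheta\cdot\mathsf u)e^{-\vartheta\cdot\mathsf u}=1+O(K|x|^2)$, adding this to \eqref{id1} yields
\begin{equation}\label{id2}
\langle1,\kappa\rangle=\mathcal I+O(Kb_n).
\end{equation}

\medskip
\noindent\textbf{Step 4.} \textit{Evaluation of $\mathcal I$.}

We first need two averaged moments of $\tilde H$. Regard $W=\E[vv^\top]$ and $\tilde W=\E[\tilde v\tilde v^\top]$ as functions of the base point. We have $\tilde v=v+q$, where $q=\nabla(R*\phi_\ell)(0)$ satisfies $|q|\le\min(C,K\iota)$. So
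\[
\tilde W-W=\E[vq^\top+qv^\top+qq^\top].
\]
In Proposition \ref{couple} with zero tilt, $|q'-q|\le C\epsilon$. Part (a) of that proposition and Proposition \ref{reg} therefore give
\begin{equation}\label{W}
\tilde W(x+h)=\tilde W(x)+\nabla W(x)\cdot h+O(Kn^{-1-\alpha}),\qquad|h|\le\ell .
\end{equation}
Write $[\,\cdot\,]$ for the average over $x'$ with weight $\phi_\ell(x'-x)$. Integration by parts and \eqref{W} give
\[
[\nabla\tilde W]=\nabla W(x)+O(Kn^{-\alpha}),\qquad[\nabla^2\tilde W]=O(Kn^{1-\alpha}).
\]
By the symmetry of $\tilde H$,
\begin{equation}\label{chr}
\E(\tilde H_{ij}\tilde v_l)=\tfrac12(\partial_i\tilde W_{jl}+\partial_j\tilde W_{il}-\partial_l\tilde W_{ij}).
\end{equation}

Let $\mathfrak m(x')$ be the expectation of the largest modulus of a $2\times2$ minor of $\tilde H$, with $\mathfrak m=0$ if $m=1$. Then $\mathfrak m\le C/\ell\le n$. Each $2\times2$ minor of the non-negative matrix $CI-\tilde H$ is bounded by the sum of the principal ones. Hence
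\begin{align*}
\mathfrak m&\le C+C'\sum_{i,j}\E(\tilde H_{ii}\tilde H_{jj}-\tilde H_{ij}^2)\\
&=C+C'\sum_{i,j}\{\partial_i\E(\tilde v_i\tilde H_{jj})-\partial_j\E(\tilde v_i\tilde H_{ij})\}.
\end{align*}
By \eqref{chr}, the last sum is a linear combination of second derivatives of $\tilde W$. So
\begin{equation}\label{minor}
[\mathfrak m]\le Kn^{1-\alpha}.
\end{equation}

Now fix $x'$ with $|x'-x|\le\ell$. Put $\tilde\LL=\log\E e^{\lambda\cdot\tilde v}$, and let $\tilde\E$ refer to the corresponding tilted law. We have $\E|q|\le C\ell$ by \eqref{ER}, and $|\E q|\le C\ell^{1+\alpha}$ because $F\in C^{2,\alpha}$. Hence
\[
N|\tilde\LL-\LL(x',\lambda)|\le Cn(|\lambda|\ell^{1+\alpha}+|\lambda|^2\ell)\le Kb_n .
\]
With \eqref{cumul}, this gives
\[
\varphi(x')\,e^{N\tilde\LL-N\LL(x,\lambda)}=\phi_\ell(x'-x)\{1+O(Kb_n)\}.
\]
Under $\tilde\E$, the vector $\tilde v$ has mean $O(\ell)$ and covariance $V_*+O(\ell)$, where $V_*=\nabla_\lambda^2\LL(x,\lambda)$. Let $\tilde\nu$ be its characteristic function. After discarding $1_{\mathcal E}$, we must evaluate
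\begin{equation}\label{fourier}
n^{m/2}\int\hat\kappa(t)\,\tilde\E\Big[\det\Big(\frac1n\sum_j\tilde H^{(j)}\Big)\exp\Big(it\cdot\sum_j\tilde v^{(j)}\Big)\Big]dt,
\end{equation}
where $j$ labels the observations.

Expand the determinant by assigning an observation to each column. The assignments to distinct observations contribute
\[
\{1+O(K/n)\}\,\tilde\nu(t)^{N-m}\det\tilde\E(\tilde He^{it\cdot\tilde v})
\]
to the expectation. For any other assignment, use the Laplace expansion along the groups of columns sharing an observation. A group of size $l\ge2$ gives an $l\times l$ minor, whose expected modulus is at most $Cn^{l-2}\mathfrak m$. Its factor $n^{-l}$ and the at most $n$ choices of observation reduce this to $C\mathfrak m/n\le C$. A group of size one gives $O(1)$. So these assignments contribute $O(|\tilde\nu(t)|^{N-m}\mathfrak m/n)$ in total.

For the main term, absorb $\exp\{i(N-m)t\cdot\tilde\E\tilde v\}$ into the amplitude $\hat\kappa(t)\det\tilde\E(\tilde He^{it\cdot\tilde v})$. The amplitude still has $C^2$ norm at most $K$. Expand it to first order, and the logarithm of the centred characteristic function to third order. The odd terms integrate to zero. So \eqref{fourier} equals
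\begin{equation}\label{laplace}
(2\pi)^{-m/2}(\det V_*)^{-1/2}\det\tilde\E\tilde H+O\big(K(1+\mathfrak m)/n\big).
\end{equation}

Finally, $\E|\tilde H|\le C$ and $\tilde\LL=O(Kb_n)$. Therefore
\[
\tilde\E\tilde H_{ij}=\partial_{ij}F(x)+\sum_l\lambda_l\,\E(\tilde H_{ij}\tilde v_l)+O(Kb_n).
\]
The sum is $O(|x|)$, so the determinant is affine in it up to $O(|x|^2)$. We may therefore average over $x'$ inside the determinant. By \eqref{chr}, \eqref{lambda} and $\nabla W=\nabla V+O(|x|)$, the averaged matrix is $\mathcal H(x)+O(Kb_n)$. Together with \eqref{minor} and \eqref{laplace}, this gives
\[
\mathcal I=(2\pi)^{-m/2}(\det V_*)^{-1/2}\det\mathcal H(x)+O(Kb_n).
\]
The main term is bounded below, by (A4). Theorem 1 now follows from \eqref{reduced} and \eqref{id2}. \hfill$\square$

\section{Proof of Theorem 2}

Write $\T(x)=L(x)\nabla F(x)$, where $L_{jk}=\delta_{jk}-\sum_i\Gamma_{ij}^k(0)x_i$. Direct differentiation and the identity $\partial_iV_{jl}=\sum_k(\Gamma_{ij}^kV_{kl}+\Gamma_{il}^kV_{jk})$ give
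\begin{equation}\label{frame}
\nabla\T=L\mathcal H+O(|x|^{1+\alpha}),\qquad LVL^\top=V_0+O(|x|^{1+\alpha}).
\end{equation}

Let $|x|\le n^{-1/2}\log n$, so that $|x|^{1+\alpha}\le Kn^{-\alpha}$. Consider the bounded centred vector
\[
Y=-L(x)\{v_x(\xi)-\nabla F(x)\}.
\]
By \eqref{frame} its covariance is $V_0+O(Kn^{-\alpha})$. By Proposition \ref{reg} its third moments differ from those of $X=-v_0(\xi)$ by $O(|x|)$. Let $\LL_Y$ be its cumulant generating function. Since $\LL_Y(\theta)-\theta\cdot\T(x)=\LL(x,-L^\top\theta)$, we have
\[
s_n(x)=\det(L\mathcal H)\,\Big(\frac n{2\pi}\Big)^{m/2}\frac{e^{n\{\LL_Y(\theta)-\theta\cdot\T(x)\}}}{\sqrt{\det\nabla^2\LL_Y(\theta)}},
\qquad\text{where }\nabla\LL_Y(\theta)=\T(x).
\]
Expand the exponent to third order in $\T(x)$, and the denominator to first order. This produces the Edgeworth density for the mean of $n$ copies of $Y$, with relative error $O(K/n)$. By \eqref{frame} and Theorem 1,
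\begin{equation}\label{edge}
p_n(x)=n^{m/2}\,\mathfrak e_n(\sqrt n\,\T(x))\,\det\nabla\T(x)\,\{1+O(Kn^{-\alpha})\}.
\end{equation}

As $\nabla\T(0)=\Psi$, the map $\sqrt n\,\T$ takes this ball diffeomorphically onto a set containing $\{|y|\le c\log n\}$. The integral of $|\mathfrak e_n|$ outside that set is negligible. So $p_n$ has mass $1-O(Kn^{-\alpha})$ on the ball, and the rest of the law of $\hat\xi_n$ has mass $O(Kn^{-\alpha})$. This proves the assertion about $\mathfrak e_n$.

For independent, identically distributed, centred vectors with finite fourth moments and a non-zero absolutely continuous component, the law of $\sqrt n\,\bar X_n$ is within $O(1/n)$ of $\mathfrak e_n(y)\,dy$ in total variation \cite[Theorem 19.5]{BR}. By (A3) this applies here, and \eqref{second} follows.

Finally, put $y=\sqrt n\,x$. Since $\T\in C^{1,\alpha}$, for $|y|\le\log n$ we have
\[
\mathfrak e_n(\sqrt n\,\T(x))\det\nabla\T(x)=\mathfrak n(\Psi y)\det\Psi\,\big\{1+O\big(n^{-\alpha/2}(1+|y|^3)\big)\big\}.
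\]
Integrating this in \eqref{edge} gives \eqref{first}, because $Kn^{-\alpha}=o(n^{-\alpha/2})$. Optimality was shown in Section 2.3. \hfill$\square$

\section*{Appendix A: Proof of Proposition 1}

This proof uses only Lemma \ref{cut}. The part of $\mu$ away from $\C_{x_0}$ contributes a smooth function. So we may suppose that $\psi$ is supported close to $\C_{x_0}$, and consider
\[
\mathcal A(x)=\int_{\mathcal D_x}g_x\,(\psi\circ\gamma)\,J\,dt\,dz,\qquad
\mathcal D_x=\{(z,t):\tau_0(z)-\delta<t<\tau_x(z)\}.
\]
Here $\gamma=\gamma_{a_x,z}(t)$, $J=J(a_x,z,t)$ and $g_x=g((a_x(z)+t)\nabla_xa_x(z))$ are smooth in $(x,z,t)$. The domains $\mathcal D_x$ are uniformly Lipschitz. Normalise the $C^3$ norm of $g$ to be $1$.

Suppose first that $\psi$ is smooth, and let $\partial$ be a partial derivative in $x$. By Cramer's rule, $J\,\partial(\psi\circ\gamma)=\mathcal Y\cdot\nabla_{z,t}(\psi\circ\gamma)$, where the vector field $\mathcal Y=\operatorname{adj}(d_{z,t}\gamma)\,\partial\gamma$ is smooth. The function $\mathcal A$ is Lipschitz, and for almost every $x$,
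\begin{align*}
\partial\mathcal A(x)={}&\int_\Sp\{g_x(\psi\circ\gamma)\}\big|_{t=\tau_x}\,J_x\,\partial\tau_x\,dz\\
&+\int_{\mathcal D_x}\big\{(\psi\circ\gamma)\,\partial(g_xJ)+g_x\,\mathcal Y\cdot\nabla_{z,t}(\psi\circ\gamma)\big\}\,dt\,dz .
\end{align*}
The divergence theorem removes the derivative from $\psi$, so $|\partial\mathcal A|\le C\|\psi\|_\infty$.

Now compare two such points $x$ and $x+h$. The first integral changes by $O(|h|\|\psi\|_{C^1})$, by Lemma \ref{cut}(c) with $k=0$. In the second, replacing $\mathcal D_{x+h}$ by $\mathcal D_x$ costs the same amount. On this fixed domain the divergence theorem again removes the derivative from $\psi$, and the resulting integrands are Lipschitz in $x$. So $\partial\mathcal A$ has Lipschitz constant at most $C\|\psi\|_{C^1}$.

For H\"older $\psi$, choose smooth $\psi_s$ with $\|\psi-\psi_s\|_\infty\le Cs^\alpha$ and $\|\psi_s\|_{C^1}\le Cs^{\alpha-1}$. By linearity, the first bound shows that $\mathcal A$ is $C^1$. The two bounds with $s=|h|$ give $|\partial\mathcal A(x+h)-\partial\mathcal A(x)|\le C|h|^\alpha$. \hfill$\square$

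\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem{AFR} A. Almudevar, C. Field and J. Robinson. The density of multivariate $M$-estimates. \emph{Ann. Statist.} 28 (2000), 275--297.

\bibitem{BBD} B. Banerjee, I. Banerjee and S. Das. A central limit theorem for intrinsic Fr\'echet means on real Grassmannians. arXiv:2610.24159.

\bibitem{BL} R. Bhattacharya and L. Lin. Omnibus CLTs for Fr\'echet means and nonparametric inference on non-Euclidean spaces. \emph{Proc. Amer. Math. Soc.} 145 (2017), 413--428.

\bibitem{BP} R. Bhattacharya and V. Patrangenaru. Large sample theory of intrinsic and extrinsic sample means on manifolds II. \emph{Ann. Statist.} 33 (2005), 1225--1259.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{CR} M. Castelpietra and L. Rifford. Regularity properties of the distance functions to conjugate and cut loci for viscosity solutions of Hamilton--Jacobi equations and applications in Riemannian geometry. \emph{ESAIM Control Optim. Calc. Var.} 16 (2010), 695--718.

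\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager. A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. \emph{Invent. Math.} 146 (2001), 219--257.

\bibitem{Dan} H. E. Daniels. Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.} 25 (1954), 631--650.

\bibitem{Fi} C. Field. Small sample asymptotic expansions for multivariate $M$-estimates. \emph{Ann. Statist.} 10 (1982), 672--689.

\bibitem{HH} T. Hotz and S. Huckemann. Intrinsic means on the circle: uniqueness, locus and asymptotics. \emph{Ann. Inst. Statist. Math.} 67 (2015), 177--193.

\bibitem{HLW} T. Hotz, H. Le and A. T. A. Wood. Central limit theorem for intrinsic Fr\'echet means in smooth compact Riemannian manifolds. \emph{Probab. Theory Related Fields} 189 (2024), 1219--1246. arXiv:2210.17191.

\bibitem{IT} J. Itoh and M. Tanaka. The Lipschitz continuity of the distance function to the cut locus. \emph{Trans. Amer. Math. Soc.} 353 (2001), 21--40.

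\bibitem{JW} J. L. Jensen and A. T. A. Wood. Large deviation and other results for minimum contrast estimators. \emph{Ann. Inst. Statist. Math.} 50 (1998), 673--695.

\bibitem{LN} Y. Y. Li and L. Nirenberg. The distance function to the boundary, Finsler geometry, and the singular set of viscosity solutions of some Hamilton--Jacobi equations. \emph{Comm. Pure Appl. Math.} 58 (2005), 85--146.

\bibitem{Pal} S. Pal. A note on the cut-locus-corrected Fr\'echet mean central limit theorem. arXiv:2611.07956.

\bibitem{Pe} X. Pennec. Curvature effects on the empirical mean in Riemannian and affine manifolds: a non-asymptotic high concentration expansion in the small-sample regime. arXiv:1906.07418.

\bibitem{QYY} R. Qiu, Y. Yao and Z. Yu. Moving cut loci and Gaussian fluctuations of intrinsic Huber means on compact Riemannian manifolds. arXiv:2611.15177.

\bibitem{Sk} I. M. Skovgaard. On the density of minimum contrast estimators. \emph{Ann. Statist.} 18 (1990), 779--789.

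\bibitem{Ti} A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980), 790--809.

\end{thebibliography}

\end{document}
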